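\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof that Max-over-separate Scoring Rules\\ are Approximately Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Hartline, Shan and Wu proved that scoring a forecaster only on the dimension with the most surprising report yields at least $1/8$ of the largest incentive for effort that a bounded scoring rule for the mean can provide. We give a one-paragraph proof that improves $1/8$ to $1/4$. It compares two tangent planes of the forecaster's utility function and uses no auxiliary results. The constant $1/4$ is the best possible for a max-over-separate rule chosen from the prior mean alone. A principal who knows the distribution of posterior means can guarantee $1/3$.
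\end{abstract}

\section{Introduction}

A principal who pays for a forecast wants it to be both honest and informed. Any proper scoring rule makes honesty optimal, but proper scoring rules differ widely in how much they reward the work of becoming informed. \citet{LHSW22} turned this into an optimization problem: among proper scoring rules for the mean with scores in $[0,B]$, maximize the expected gain of an agent who acquires a signal over one who reports the prior mean.

Their main result concerns multi-dimensional states, such as the answers to the questions on an exam. Adding up one score per question can lose a factor linear in the number of questions. A \emph{max-over-separate} rule instead grades only the question on which the student expects to do best. On every rectangular state space, and for every distribution of posterior means, such a rule attains at least $1/8$ of the optimum \citep[Theorem~4]{LHSW22}.

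The original proof is a reduction to the symmetric case. It solves the single-dimensional problem and uses that solution to solve the problem for centrally symmetric distributions. It then reflects the given distribution through the prior mean and enlarges the state space to hold the reflection. Ten lemmas track the optimum through these changes, by way of a conical extension of the utility function and three enlarged state spaces. We know of no other proof.

\paragraph{Main Results.}
We prove the theorem directly, for the same scoring rule and under the same hypotheses, with $1/4$ in place of $1/8$ (Theorem~\ref{thm:main}). The idea is that the scores of any two reports differ by a bounded affine function of the state. On a rectangle, the gradient of such a function is bounded in a weighted $\ell_1$ norm. The gain from moving the report away from the prior mean is therefore bounded by a weighted $\ell_\infty$ norm of the move, and that norm is, up to scale, the utility function of the max-over-separate rule. The proof changes neither the distribution nor the state space, and it does not need to know the optimal rule in any special case.

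The remaining results are complements, and Theorem~\ref{thm:main} does not depend on them. The same comparison of tangent planes recovers the exact solution of \citet{LHSW22} for symmetric distributions (Proposition~\ref{prop:sym}). The better of two explicit max-over-separate rules always attains $1/3$ of the optimum (Proposition~\ref{prop:three}). Finally, no max-over-separate rule chosen from the prior mean alone guarantees more than $1/4$, and none guarantees more than $1/2$ even when the distribution is known (Proposition~\ref{prop:lower}).

\paragraph{Related Work.}
The representation of proper scoring rules by convex functions is due to \citet{McC56} and \citet{Sav71}; see \citet{AF12} for multi-dimensional means. The model, the optimization program and the scoring rule analyzed in Theorem~\ref{thm:main} all come from \citet{LHSW22}. They also use the device of subtracting the tangent plane at the prior mean, in their analysis of betting mechanisms. Variants of the model are studied by \citet{CY21}, \citet{PW22} and \citet{HSLW23}.

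Bounding the value of information by the expected movement of beliefs is a known idea. \citet{DG20} prove such bounds for finite state spaces, with constants that depend on the decision problem. For a binary state, \citet{CY21} show that the incentive for effort is $2B$-Lipschitz in the earth mover's distance between distributions of posteriors. A similar estimate bounds the decision loss from miscalibration by twice the expected calibration error \citep{KLST23,HW24}. Inequality~\eqref{eq:key} below is a multi-dimensional form of these estimates. What we add is the observation that, in the right norm, it holds with a constant independent of the dimension and already implies the approximation theorem. Our lower bound is in the spirit of the classical subsets of $\ell_1^n$ whose circumradius is nearly their diameter \citep{Dol87}.

\section{Preliminaries}\label{sec:prelim}

We follow the model of \citet{LHSW22}. Except in Section~\ref{sec:sym}, states $\theta$ and reports $r$ lie in a rectangle $\Theta=\prod_{i=1}^n[a_i,b_i]$ with $a_i<b_i$. A scoring rule pays the agent $S(r,\theta)\in[0,B]$.

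\paragraph{Binary Effort Model.}
An agent who exerts no effort knows only the prior, whose mean is $\mu$. An agent who exerts effort learns a posterior, whose mean $r$ is drawn from a distribution $F$ on $\Theta$. Posteriors average to the prior, so $\E_{r\sim F}[r]=\mu$. Nothing else is assumed about $F$. The principal maximizes the difference between the expected scores of these two agents.

\paragraph{The Optimization Program.}
A \emph{canonical} scoring rule is given by a convex utility function $u:\Theta\to\reals$, a subgradient $\xi(r)$ of $u$ at each $r\in\Theta$, and a function $\kappa:\Theta\to\reals$, through
\[
S(r,\theta)=\ell_r(\theta)+\kappa(\theta),
\qquad\text{where}\qquad
\ell_r(\theta)=u(r)+\xi(r)\cdot(\theta-r).
\]
We call $\ell_r$ the \emph{tangent plane} at $r$. It is affine, lies below $u$, and touches $u$ at $r$, so reporting the true mean is optimal. The term $\kappa$ cancels in the principal's objective, and we may shift $u$ so that $u(\mu)=0$. The objective is then $\Obj(u,F)=\E_{r\sim F}[u(r)]$.

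If scores lie in $[0,B]$, then $u(\theta)-\ell_r(\theta)=S(\theta,\theta)-S(r,\theta)\le B$. Conversely, if $u-\ell_r\le B$ for all $r$, then $\kappa=B-u$ puts all scores in $[0,B]$. The benchmark in the theorem of \citet{LHSW22} is accordingly\footnote{They also show that, under a differentiability condition, nothing is lost by considering only canonical rules. Their approximation theorem is a statement about program~\eqref{eq:program}, as is ours, and we do not use that reduction.}
\begin{equation}\label{eq:program}
\begin{aligned}
\OPT(F)=\sup_{u,\,\xi}\quad & \E_{r\sim F}[u(r)]\\
\text{s.t.}\quad & u\text{ is convex and }u(\mu)=0,\\
& u(\theta)-B\le \ell_r(\theta)\le u(\theta)\qquad\text{for all }r,\theta\in\Theta.
\end{aligned}
\end{equation}
To check feasibility in examples, note the following. If finitely many affine functions vanish at $\mu$ and pairwise differ by at most $B$ on $\Theta$, then their maximum is feasible: take $\ell_r$ to be one that attains the maximum at $r$.

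\begin{definition}[max-over-separate]\label{def:mos}
A scoring rule $S$ is \emph{max-over-separate} if there are convex functions $u_i:[a_i,b_i]\to\reals$ with subgradients $\xi_i$, and a constant $c$, such that
\[
S(r,\theta)=c+u_i(r_i)+\xi_i(r_i)(\theta_i-r_i)
\qquad\text{for some } i=i(r)\in\arg\max_j u_j(r_j).
\]
Its utility function is $u(r)=\max_i u_i(r_i)$.
\end{definition}

We normalize $u(\mu)=0$ here too, so that $c$ is the expected score of an agent who exerts no effort.

\section{Multi-dimensional Scoring Rules}

\subsection{Approximate Optimality for General Distributions}\label{sec:main}

Measure each dimension by the distance from the prior mean to the farther endpoint:
\[
w_i=\max\{\mu_i-a_i,\;b_i-\mu_i\},
\qquad
\norm{x}=\max_i \frac{|x_i|}{w_i}.
\]
Given a report $r$, pick a dimension $i$ and a sign $\sigma\in\{-1,1\}$ that maximize $\sigma(r_i-\mu_i)/w_i$, and pay
\[
S^*(r,\theta)=\frac B2+\frac B2\cdot\frac{\sigma(\theta_i-\mu_i)}{w_i}.
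\]
This rule depends on $F$ only through $\mu$. It is max-over-separate, with $c=B/2$ and $u_i(r_i)=B|r_i-\mu_i|/(2w_i)$, and its scores lie in $[0,B]$ because $|\theta_i-\mu_i|\le w_i$. Its utility function
\[
u^*(r)=\frac B2\,\norm{r-\mu}
\]
is a maximum of $2n$ affine functions that vanish at $\mu$ and take values in $[-B/2,B/2]$ on $\Theta$, so it is feasible for program~\eqref{eq:program}.

\begin{theorem}\label{thm:main}
For every rectangle $\Theta$, score bound $B$ and distribution $F$ of posterior means,
\[
\Obj(u^*,F)\ge\tfrac14\,\OPT(F).
\]
In particular, the optimal max-over-separate rule attains at least $1/4$ of the optimum.
\end{theorem}

\begin{proof}
Let $u$ be feasible and fix $r\in\Theta$. Consider the affine function $g=\ell_r-\ell_\mu$, with gradient $v$. Both tangent planes lie between $u-B$ and $u$, so $|g|\le B$ on $\Theta$. The maximum of $g$ over the rectangle exceeds its minimum by $\sum_i|v_i|(b_i-a_i)$, and $w_i\le b_i-a_i$, so
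\[
\sum_i |v_i|\,w_i\le 2B.
\]
Also $g(\mu)=\ell_r(\mu)-u(\mu)\le0$. Therefore
\begin{equation}\label{eq:key}
u(r)-\ell_\mu(r)=g(r)\le g(r)-g(\mu)=v\cdot(r-\mu)\le 2B\,\norm{r-\mu}=4u^*(r).
\end{equation}
Since $\ell_\mu$ is affine and $F$ has mean $\mu$, we have $\E_{r\sim F}[\ell_\mu(r)]=\ell_\mu(\mu)=0$. Taking expectations of the two ends of~\eqref{eq:key} gives $\Obj(u,F)\le4\,\Obj(u^*,F)$.
\end{proof}

\paragraph{Interpretations.}
The theorem says that
\[
\frac B2\,\E_{r\sim F}\norm{r-\mu}\;\le\;\OPT(F)\;\le\;2B\,\E_{r\sim F}\norm{r-\mu}.
\]
Thus, up to a constant, the incentive that a signal can support is the expected size of its largest surprise. This explains why one dimension is enough. The score bound limits the total stake $\sum_i|v_i|w_i$ that the agent can place across all dimensions, and a limited stake earns the most when all of it is placed on the dimension that has moved the farthest.

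\subsection{Exact Optimality for Symmetric Distributions}\label{sec:sym}

In this subsection $\Theta$ is any compact convex set with non-empty interior that is symmetric about $\mu$, and $\norm{\cdot}$ is the norm with unit ball $\Theta-\mu$. For a rectangle centered at $\mu$, this is the norm used above. Comparing the tangent plane at $r$ with the one at its mirror image, rather than the one at $\mu$, gives the following result.

\begin{proposition}[\citealp{LHSW22}, Theorem 3]\label{prop:sym}
If $F$ is symmetric about $\mu$, then $u^*(r)=\frac B2\norm{r-\mu}$ is optimal for program~\eqref{eq:program}.
\end{proposition}

\begin{proof}
For each $r$ there is a vector $y$ with $y\cdot(r-\mu)=\norm{r-\mu}$ and $|y\cdot x|\le\norm{x}$ for all $x$. The plane $\theta\mapsto\frac B2\,y\cdot(\theta-\mu)$ is tangent to $u^*$ at $r$ and is at least $-B/2$ on $\Theta$, where $u^*\le B/2$. So $u^*$ is feasible.

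Now let $u$ be feasible, and put $r'=2\mu-r$, $g=\ell_r-\ell_{r'}$ and $v=\xi(r)-\xi(r')$. As before $|g|\le B$ on $\Theta$, so $v\cdot x=\frac12(g(\mu+x)-g(\mu-x))\le B$ whenever $\norm{x}\le1$. Adding the inequalities $\ell_r(\mu)\le0$ and $\ell_{r'}(\mu)\le0$ gives
\[
u(r)+u(r')\le v\cdot(r-\mu)\le B\,\norm{r-\mu}=2u^*(r).
\]
Take expectations, noting that $r$ and $r'$ have the same distribution.
\end{proof}

\subsection{The Best Approximation Factor}\label{sec:factor}

We return to rectangles. The rule $S^*$ gives an uninformed agent half of the budget. A principal who knows $F$ can obtain a better guarantee by giving either one third or two thirds.

\begin{proposition}\label{prop:three}
For every distribution $F$ on a rectangle, some max-over-separate rule with scores in $[0,B]$ attains at least $\frac13\OPT(F)$.
\end{proposition}

The next result shows that this knowledge of $F$ is needed, and in particular that our analysis of $S^*$ is tight.

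\begin{proposition}\label{prop:lower}
For every $\eta>0$ there are a dimension $n$ and a prior mean $\mu\in[0,1]^n$ for which the following hold, for max-over-separate rules on $[0,1]^n$ with scores in $[0,1]$.
\begin{enumerate}
\item For every such rule there is a distribution $F$ with mean $\mu$ on which the rule attains less than $(\frac14+\eta)\OPT(F)$.
\item There is a distribution $F$ with mean $\mu$ on which every such rule attains less than $(\frac12+\eta)\OPT(F)$.
\end{enumerate}
\end{proposition}

Both propositions are proved in Appendix~\ref{app:proofs}. The best approximation factor for max-over-separate rules is thus exactly $4$ when the rule is chosen from the prior mean alone. When the rule may depend on $F$, the factor lies between $2$ and $3$, and we leave its value open.

\appendix

\section{Missing Proofs in Section~\ref{sec:factor}}\label{app:proofs}

Rescaling the coordinates and the scores preserves both program~\eqref{eq:program} and Definition~\ref{def:mos}, so we take $\Theta=[0,1]^n$ and $B=1$.

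\subsection{Proof of Proposition~\ref{prop:three}}

\begin{proof}
Call each of the $2n$ functions $\theta\mapsto\theta_i$ and $\theta\mapsto1-\theta_i$ a \emph{direction}. For a direction $x$, write $m_x=x(\mu)$. For $c\in(0,1)$ define
\[
u^{(c)}(r)=\max_x\ \frac{x(r)-m_x}{\max\left\{\frac{1-m_x}{1-c},\ \frac{m_x}{c}\right\}}.
\]
Each affine function in this maximum depends on one coordinate, vanishes at $\mu$, and takes values in $[-c,1-c]$ on $\Theta$. Hence $u^{(c)}$ is feasible, and it is the utility function of a max-over-separate rule with constant $c$ and scores in $[0,1]$. Moreover $0\le u^{(c)}\le1-c$.

Fix $r$, and put $p=\frac32u^{(1/3)}(r)\in[0,1]$ and $q=\frac32u^{(2/3)}(r)\ge0$. We claim that every direction $x$ satisfies
\begin{equation}\label{eq:direction}
x(r)-m_x\le p\,(1-m_x)+q\,m_x.
\end{equation}
Write $m=m_x$ and $\delta=x(r)-m$. The claim is trivial if $\delta\le0$. Otherwise, the definitions of $p$ and $q$ give
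\[
p(1-m)+qm\ge\delta\left(\frac{1-m}{\max\{1-m,\,2m\}}+\frac{m}{\max\{2(1-m),\,m\}}\right).
\]
The first fraction equals $1$ if $m\le1/3$, and the second equals $1$ if $m\ge2/3$. For $m$ in between, their sum is $\frac12\left(\frac{1-m}{m}+\frac{m}{1-m}\right)\ge1$. This proves~\eqref{eq:direction}.

Let $u$ be feasible and let $g=\ell_r-\ell_\mu$, so that $|g|\le1$ on $\Theta$ and $g(\mu)\le0$. Choosing for each coordinate $i$ the direction $x_i$ along which $g$ is non-decreasing, write
\[
g(\theta)=g(\mu)+\sum_i s_i\,(x_i(\theta)-m_{x_i}),\qquad s_i\ge0.
\]
Evaluating $g$ at the vertex where every $x_i$ is $1$, and at the opposite vertex, gives
\[
\sum_i s_i(1-m_{x_i})\le1-g(\mu),
\qquad
\sum_i s_i\,m_{x_i}\le1+g(\mu).
\]
By~\eqref{eq:direction}, and since $1-p+q\ge0$ and $g(\mu)\le0$,
\begin{align*}
u(r)-\ell_\mu(r)=g(r)
&\le g(\mu)+p(1-g(\mu))+q(1+g(\mu))\\
&=p+q+(1-p+q)\,g(\mu)\le p+q.
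\end{align*}
Taking expectations, $\Obj(u,F)\le\frac32\left(\Obj(u^{(1/3)},F)+\Obj(u^{(2/3)},F)\right)$. So one of $u^{(1/3)}$ and $u^{(2/3)}$ attains at least $\frac13\OPT(F)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
Let $N$ be a large even integer and $\epsilon=1/N$. There is one dimension for each subset $T\subseteq\{1,\dots,N\}$, and $\mu_T=\epsilon$ for all $T$. For $k\in\{1,\dots,N-1\}$, put $\pi=k/N$ and let $F_k$ be uniform on the points $r^1,\dots,r^N\in\Theta$ given by
\[
r^j_T-\epsilon=
\begin{cases}
\epsilon(1-\pi) & \text{if } |T|=k \text{ and } j\in T,\\
-\epsilon\pi & \text{if } |T|=k \text{ and } j\notin T,\\
0 & \text{if } |T|\ne k.
\end{cases}
\]
Each $F_k$ has mean $\mu$.

\emph{The optimum.} Let $C=\binom{N-2}{k-1}$ and
\[
f_j(\theta)=\frac1C\sum_{T\ni j,\ |T|=k}(\theta_T-\epsilon).
\]
For $j\ne j'$, exactly $C$ sets of size $k$ contain $j$ but not $j'$. So $f_j-f_{j'}$ is a difference of two averages of coordinates, and $|f_j-f_{j'}|\le1$ on $\Theta$. Since also $f_j(\mu)=0$, the function $\max_j f_j$ is feasible. For each $j$,
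\[
f_j(r^j)=\frac1C\binom{N-1}{k-1}\epsilon(1-\pi)=\frac{N-1}{N-k}\,\epsilon(1-\pi)=\epsilon(1-\epsilon).
\]
Hence $\OPT(F_k)\ge\epsilon(1-\epsilon)$.

\emph{Max-over-separate rules.} Take such a rule $S$, with scores in $[0,1]$, utility function $u$ and constant $c=S(\mu,\mu)\in[0,1]$. Let $T$ be the dimension it selects at the report $r=r^j$. Then $S(r,\theta)=h(\theta_T)$ for an affine function $h:[0,1]\to[0,1]$ with
\[
h(r_T)=c+u(r),\qquad h(\epsilon)\le c+u_T(\epsilon)\le c+u(\mu)=c.
\]
Put $t=(r_T-\epsilon)/(1-\epsilon)\le1$. Then $h(r_T)=(1-t)h(\epsilon)+t\,h(1)$, so
\[
u(r)\le t\,(h(1)-c)\le\max\{t(1-c),\,-tc\}\le\frac{\epsilon}{1-\epsilon}\max\{(1-c)(1-\pi),\,c\pi\}.
\]
Combining the two bounds,
\[
\frac{\Obj(u,F_k)}{\OPT(F_k)}\le\frac{\max\{(1-c)(1-\pi),\,c\pi\}}{(1-\epsilon)^2}.
\]
For the first statement, choose $k$ with $|\pi-(1-c)|\le\epsilon$. The numerator on the right is then at most $c(1-c)+\epsilon\le\frac14+\epsilon$. For the second, choose $k=N/2$, which makes that numerator at most $\frac12$ for every $c$. Both statements follow by taking $N$ large enough.
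\end{proof}

\end{document}
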